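\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\od}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\ERm}{E^{\mathrm{Rm}}}
\newcommand{\Ec}{E^{\mathrm{corr}}}
\newcommand{\oPhi}{\overline\Phi}
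\newcommand{\Jc}[1]{\textup{(J}$_{#1}$\textup{)}}
\newcommand{\Js}{\Jc{\mathrm{sym}}}

\begin{document}

\title[A short proof of weighted BMO approximation rates]
{A short proof of the weighted BMO approximation rates for stochastic integrals with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short, self-contained proof of the main theorem of Nguyen Tran Thuan on the discretization of stochastic integrals with jumps in weighted spaces of bounded mean oscillation (BMO), including the $L_p$-estimates and the change of measure. The general rates and the faster pure-jump rates come from the same conditional square estimate. For the former we apply the Cauchy--Schwarz inequality on the whole time interval, and for the latter on each cell of the time-net. The argument also improves the theorem: in the pure-jump model with small jump index $\alpha\in(1,2]$, the rate $n^{-1/\alpha}$ holds for every admissible singularity of the integrand at the terminal time.
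\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and main results}
Let $S$ solve $\od S_t=\sigma(S_{t-})\od Z_t$ on $[0,T]$, where $Z$ is a semimartingale with jumps, and let $\vartheta$ be an integrand which may blow up like
\[
w(t):=(T-t)^{\frac{\theta-1}{2}},\qquad \theta\in(0,1].
\]
In \cite{Th24}, the integral $\int\vartheta_-\od S$ is approximated by its Riemann sum along a deterministic time-net $\tau$, corrected at the times $t$ where $|\Delta Z_t|>\ep/w(t)$. The main result there, \cite[Theorem 3.17]{Th24},\footnote{All statement numbers and comparisons refer to the arXiv version of \cite{Th24}.} gives convergence rates in weighted BMO for the resulting error $\Ec$. It covers a general model and a pure-jump model, and it transfers the rates to $L_p$ and to equivalent measures.

We prove all of its assertions, see Theorem \ref{theo:rates}. The rates for $\Ec$ are read off from
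\begin{equation}\label{eq:intro}
\|\Ec\|_{\BMO_2^{\oPhi}(\p)}\le c
\begin{cases}
\ep+h(\ep)\sqrt{\|\tau\|_\theta}&\text{in the general model,}\\
\ep+h(\ep)\,\|\tau\|_\theta&\text{in the pure-jump model.}
\end{cases}
\end{equation}
Here $\|\tau\|_\theta$ is a mesh size, of order $1/n$ for suitable nets with $n$ cells. The factor $h(\ep)$ is $1\vee\ep^{1-\alpha}$, $1+\ln^+(1/\ep)$ or $1$, according to the behavior of the small jumps.

The idea is as follows. The Riemann error has the form $\int H\od Z$. Each cell of $\tau$ has $w^2\od t$-measure at most $\delta\le\|\tau\|_\theta/\theta$, and $\int H^2\od t$ is conditionally of order $\delta$. After the large jumps are removed, the only troublesome term is $\int HD\,\od t$, where $D$ is their compensating drift. In all cases $|D|\le c\,h(\ep)w$. The Cauchy--Schwarz inequality on the whole interval gives the first line of \eqref{eq:intro}. On a single cell, the same inequality gains another factor $\sqrt\delta$. In the pure-jump model the contributions of the cells are orthogonal up to small conditional means, and this gives the second line.

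\subsection{Literature overview}
Riemann sums along deterministic nets in L\'evy models were studied in $L_2$ by Brod\'en and Tankov \cite{BT11} and by Geiss, Geiss and Laukkarinen \cite{GGL13}. Rosenbaum and Tankov \cite{RT14} obtained the $L_2$-rate $n^{-1/\alpha}$, $\alpha\in(1,2)$, using hitting times. Weighted BMO was brought to this problem by Geiss \cite{Ge05} and developed by Geiss and Nguyen \cite{GN20}. The jump correction scheme is due to \cite{Th24}, which adapts a decomposition of Dereich and Heidenreich \cite{DH11}. It is applied to local risk minimization in \cite{Th20}.

\subsection{Comparison to other works}
In \cite{Th24} the pure-jump rates need a second analysis, separate from the general one. The drift term is split into four parts. Two of them are rewritten by the stochastic Fubini theorem and estimated through predictable brackets. All four lead to a weighted supremum of integrals of $D$, which is computed in three regimes. Lemma \ref{lemm:cells} replaces this analysis by a reduction to the square estimate already used for the Riemann sum, and it does not distinguish between regimes. To our knowledge this reduction is new. It also shows that the exponent $\frac1\alpha(1-\frac12(1-\theta)(\alpha-1))$ of \cite{Th24} can be raised to $\frac1\alpha$, and that \eqref{eq:intro} requires no regularity of the weight.

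The other ingredients are known, and we prove them in the form we need.
\begin{enumerate}[--]
\item The splitting of the error, the bound on its jumps and the count of correction times follow \cite{Th24}.
\item Lemma \ref{lemm:square} is \cite[Proposition 5.2]{Th24}, deduced there from \cite[Theorem 5.3]{GN20}.
\item Centering the terms of a sum at their conditional means is Doob's decomposition, used as in L\^e's stochastic sewing lemma \cite{Le20}.
\item Lemma \ref{lemm:JN} replaces the results on weighted BMO that \cite{Th24} imports from \cite{Ge05,GN20}. It is a form of Geiss's weighted John--Nirenberg theorem. Its proof is Burkholder's good-$\lambda$ method \cite{Bu73}, with the weight placed inside the conditional expectation as in L\^e \cite{Le22}.
\end{enumerate}
The proofs use only textbook stochastic calculus, as in \cite[Chapters I and II]{JS03}.

\subsection{Structure of the article}
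Section \ref{sec:prelim} fixes the setting and Section \ref{sec:results} states the results. Section \ref{sec:levy} records a consequence for bounded payoffs. The proofs are in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Fix $T\in(0,\infty)$ and a stochastic basis $(\Omega,\F,\p,(\F_t)_{t\in[0,T]})$ with the usual conditions and trivial $\F_0$. Stopping times take values in $[0,T]$. Conditional expectations given $\F_\rho$ are written $\E_\rho$ under $\p$ and $\E^\Q_\rho$ under $\Q$. Among the adapted c\`adl\`ag processes on $[0,T]$, those starting at zero form $\CL_0$ and the non-negative ones form $\CL^+$. We set $Y_{0-}:=Y_0$, $\inf\emptyset:=\infty$ and $\|Y\|_{S_p(\Q)}:=\|\sup_t|Y_t|\|_{L_p(\Q)}$.

We write $A\lesssim B$ if $A\le cB$ for a deterministic constant $c$ depending only on the data in the hypotheses. In particular, $c$ never depends on $\tau$, on $\ep$ or on a time variable.

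\subsection{Weighted BMO and regular weights}
\begin{defi}[\cite{Ge05,GN20}]
Let $p\in(0,\infty)$, $Y\in\CL_0$, $\Phi\in\CL^+$, and let $\Q$ be a probability measure equivalent to $\p$. Each quantity below is the infimum of all $c\ge0$ for which the adjacent inequality holds a.s.\ for every stopping time $\rho$:
\begin{align*}
\|Y\|_{\bmo_p^\Phi(\Q)}&:\quad \E^\Q_\rho|Y_T-Y_\rho|^p\le c^p\Phi_\rho^p,\\
\|Y\|_{\BMO_p^\Phi(\Q)}&:\quad \E^\Q_\rho|Y_T-Y_{\rho-}|^p\le c^p\Phi_\rho^p,\\
\|\Phi\|_{\SM_p(\Q)}&:\quad \E^\Q_\rho\sup\nolimits_{t\in[\rho,T]}\Phi_t^p\le c^p\Phi_\rho^p.
\end{align*}
If the last one is finite, we write $\Phi\in\SM_p(\Q)$. For $s\in(1,\infty)$, we write $\Q\in\RH_s(\p)$ if $U:=\od\Q/\od\p\in L_s(\p)$ and, for some constant $c_\Q$, one has $(\E_\rho U^s)^{1/s}\le c_\Q\E_\rho U$ a.s.\ for all $\rho$. Note that $\p\in\RH_s(\p)$.
\end{defi}

The modified weight $\oPhi_t:=\Phi_t+\sup_{u\le t}|\Delta\Phi_u|$ dominates both $\Phi$ and $\Phi_-$.

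\subsection{The stochastic integrals}
The standing hypotheses are those of \cite{Th24}.
\begin{enumerate}
\item[\textbf{[S]}] $S$ is the strong solution of $\od S_t=\sigma(S_{t-})\od Z_t$. Both $S$ and $S_-$ stay in an open set on which $\sigma$ is positive and Lipschitz.

\item[\textbf{[Z]}] $Z$ is a square integrable semimartingale whose jump measure $N_Z$ has compensator $\pi_Z(\od t,\od z)=\nu_t(\od z)\od t$, and
\[
\od Z_t=\od Z^{\mathrm c}_t+\int_\R z\,(N_Z-\pi_Z)(\od t,\od z)+b^Z_t\od t .
\]
Here $Z^{\mathrm c}$ is a continuous martingale with $\od\langle Z^{\mathrm c}\rangle_t=|a^Z_t|^2\od t$, and $a^Z,b^Z$ are progressively measurable. For a constant $c_Z$,
\[
|a^Z_t|^2+\int_\R z^2\nu_t(\od z)\le c_Z\quad\p\otimes\od t\text{-a.e.},\qquad
\int_0^T|b^Z_t|^2\od t\le c_Z\quad\text{a.s.}
\]

\item[\textbf{[I]}] $\vartheta$ is adapted and c\`adl\`ag on $[0,T)$, $\E\int_0^T\vartheta_{t-}^2\sigma(S_{t-})^2\od t<\infty$, and $\Delta\vartheta_t=0$ a.s.\ for each $t\in[0,T)$.
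\end{enumerate}
By [Z], also $\Delta Z_t=\Delta S_t=0$ a.s.\ for each $t\in[0,T]$.

We record two standard estimates. Let $q,q'$ be constants, $L$ an $L_2$-martingale with $\od\langle L\rangle_t\le q\,\od t$, and $\beta$ a process with $\int_0^T\beta_t^2\od t\le q'$. If $G$ is predictable and $\E\int_0^TG_t^2\od t<\infty$, then It\^o's isometry and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ito}
\E_a\Big|\int_a^TG_t(\od L_t+\beta_t\od t)\Big|^2\le2(q+q')\,\E_a\int_a^TG_t^2\od t .
\end{equation}
It follows that
\begin{equation}\label{eq:moment}
\E_a\sigma(S_t)^2\lesssim\sigma(S_a)^2,\qquad 0\le a\le t\le T .
\end{equation}
Indeed, take $A\in\F_a$ and $\zeta:=\inf\{t\in[a,T]:\sigma(S_t)>m\}\le\infty$. By \eqref{eq:ito} and the Lipschitz property, the bounded function $f(t):=\E[\1_{A\cap\{t<\zeta\}}\sigma(S_t)^2]$ satisfies $f(t)\lesssim f(a)+\int_a^tf(u)\od u$. Apply Gronwall's lemma and let $m\to\infty$.

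\section{Approximation in weighted bounded mean oscillation}\label{sec:results}

\subsection{The assumptions and the two schemes}
The first assumption combines \cite[Assumptions 3.1 and 3.4]{Th24}, and the second is \cite[Assumption 3.14]{Th24}. Recall that $w(t)=(T-t)^{(\theta-1)/2}$.

\begin{assum}[General model]\label{assum:general}
There are $\theta\in(0,1]$, a non-decreasing $\Theta\in\CL^+$ and a random measure $\Upsilon$ on $(0,T)$, finite on each $(0,t]$ with $t<T$, such that, with $\Phi:=\Theta\sigma(S)$ and for all $0\le a<b<T$, a.s.,
\begin{align}
\E_a\int_a^b|\vartheta_t-\vartheta_a|^2\sigma(S_t)^2\od t&\lesssim\E_a\int_{(a,b]}(b-t)\Upsilon(\od t),\label{eq:onestep}\\
|\vartheta_a|&\lesssim w(a)\Theta_a,\label{eq:growth}\\
\E_a\int_{(a,T)}w(t)^{-2}\,\Upsilon(\od t)&\lesssim\Phi_a^2.\label{eq:curv}
\end{align}
\end{assum}

\begin{assum}[Pure-jump model]\label{assum:jump}
One has $Z^{\mathrm c}=0$, $b^Z=0$ and $\sigma(x)=x$, and $(\nu_t)$ is deterministic. For $t\in[0,T)$,
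\[
\vartheta_tS_t=M_t+\int_0^tv_u\od u,
\]
where $M$ is an $L_2(\p)$-martingale on $[0,T)$ and $v$ is progressively measurable with $\int_0^tv_u^2\od u<\infty$. Assumption \ref{assum:general} holds with $\Upsilon(\od t)=\od\langle M\rangle_t+(M_t^2+v_t^2+\int_0^tv_u^2\od u)\od t$.
\end{assum}

From this particular form of $\Upsilon$ we shall use only that $v_t^2\od t\le\Upsilon(\od t)$.

\begin{defi}[\cite{Th24}]\label{defi:schemes}
For a deterministic net $\tau=\{0=t_0<\dots<t_n=T\}$ and $\ep>0$, put
\begin{gather*}
\|\tau\|_\theta:=\max_{i}\frac{t_i-t_{i-1}}{(T-t_{i-1})^{1-\theta}},\qquad
\vartheta^\tau:=\sum_{i=1}^n\vartheta_{t_{i-1}-}\1_{(t_{i-1},t_i]},\\
J_\ep:=\{t\in(0,T):|\Delta S_t|>\sigma(S_{t-})\,\ep/w(t)\}=\{t\in(0,T):|\Delta Z_t|>\ep/w(t)\}.
\end{gather*}
The errors of the Riemann scheme and of the jump correction scheme are
\[
\ERm_t(\tau):=\int_0^t(\vartheta_{u-}-\vartheta^\tau_u)\od S_u,\qquad
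\Ec_t(\tau,\ep):=\ERm_t(\tau)-\sum_{u\in J_\ep,\,u\le t}(\vartheta_{u-}-\vartheta^\tau_u)\Delta S_u .
\]
\end{defi}

The set $J_\ep$ is a.s.\ finite, see Remark \ref{rema:count}. In the notation of \cite{Th24}, the second error is $\Ec(\vartheta,\tau\,|\,\ep,\frac{1-\theta}2)$.

\subsection{Estimates for arbitrary time-nets}
For $\alpha\in(0,2]$, consider the following conditions, in which the norm is that of $L_\infty(\p\otimes\od t)$:
\begin{align}
&\sup_{r\in(0,1)}\big\|r^\alpha\nu_t(r<|z|\le1)\big\|_\infty<\infty,\tag{J$_\alpha$}\\
&\sup_{r\in(0,1)}\Big\|\int_{r<|z|\le1}z\,\nu_t(\od z)\Big\|_\infty<\infty.\tag{J$_{\mathrm{sym}}$}
\end{align}
Condition \Jc{2} always holds by [Z]. To each of four cases we attach a function $h\ge1$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
Case&Small jump condition&$h(r)$\\ \hline
C1&\Jc{\alpha} with $\alpha\in(1,2]$&$1\vee r^{1-\alpha}$\\
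C2&\Jc{1}&$1+\ln^+(1/r)$\\
C3&\Jc{\alpha} with $\alpha\in(0,1)$, or both \Jc{1} and \Js&$1$\\
C4&\Js&$1$\\ \hline
\end{tabular}
\end{center}

\begin{theo}\label{theo:nets}
Under Assumption \ref{assum:general}, the following hold for all $\tau$ and $\ep>0$.
\begin{enumerate}[\rm(1)]
\item $\|\ERm(\tau)\|_{\bmo_2^\Phi(\p)}\lesssim\sqrt{\|\tau\|_\theta}$.
\item In cases \textup{C1--C4}, $\|\Ec(\tau,\ep)\|_{\BMO_2^{\oPhi}(\p)}\lesssim\ep+h(\ep)\sqrt{\|\tau\|_\theta}$.
\item Under Assumption \ref{assum:jump} and in cases \textup{C1--C3}, $\|\Ec(\tau,\ep)\|_{\BMO_2^{\oPhi}(\p)}\lesssim\ep+h(\ep)\|\tau\|_\theta$.
\item Let $p\in(0,\infty)$, $s\in(1,\infty)$, $\Q\in\RH_s(\p)$ and $\Phi\in\SM_p(\Q)$. Then the bounds in \textup{(2)} and \textup{(3)} also hold in $\BMO_p^{\oPhi}(\Q)$ and in $S_p(\Q)$.
\end{enumerate}
\end{theo}

Since $\|\tau\|_\theta\le T^\theta$, items (1), (2) and (3) contain Theorems 3.6, 3.11 and 3.15 of \cite{Th24}, respectively.

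\subsection{Adapted time-nets and convergence rates}
Let $\tau_n^\theta$ be the net with knots $t_i=T(1-(1-i/n)^{1/\theta})$. Each of its cells has $w^2\od t$-measure $T^\theta/(\theta n)$. As $w$ is non-decreasing, it follows that $\|\tau_n^\theta\|_\theta\le T^\theta/(\theta n)$.

\begin{theo}\label{theo:rates}
Let Assumption \ref{assum:general} hold.
\begin{enumerate}[\rm(1)]
\item $\sup_{n\ge1}\sqrt n\,\|\ERm(\tau_n^\theta)\|_{\bmo_2^\Phi(\p)}<\infty$.

\item One has
\begin{equation}\label{eq:rate}
\sup_{n\ge1}R(n)\,\|\Ec(\tau_n^\theta,\ep_n)\|_{\BMO_2^{\oPhi}(\p)}<\infty
\end{equation}
for
\[
\begin{cases}
R(n)=1/\ep_n=n^{1/(2\alpha)}&\text{in case \textup{C1}},\\
R(n)=\sqrt n/(1+\ln n),\ \ep_n=1/\sqrt n&\text{in case \textup{C2}},\\
R(n)=1/\ep_n=\sqrt n&\text{in cases \textup{C3} and \textup{C4}}.
\end{cases}
\]

\item Under Assumption \ref{assum:jump}, \eqref{eq:rate} holds for
\[
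\begin{cases}
R(n)=1/\ep_n=n^{\gamma},\text{ with any }\gamma\in(0,1/\alpha],&\text{in case \textup{C1}},\\
R(n)=n/(1+\ln n),\ \ep_n=1/n&\text{in case \textup{C2}},\\
R(n)=1/\ep_n=n&\text{in case \textup{C3}}.
\end{cases}
\]

\item If $\Phi\in\SM_p(\p)$ for some $p\in(2,\infty)$, then \textup{(2)} and \textup{(3)} also hold in $\BMO_p^{\oPhi}(\p)$ and in $S_p(\p)$.

\item If $\Q\in\RH_s(\p)$ for some $s\in(1,\infty)$ and $\Phi\in\SM_2(\Q)$, then \textup{(2)} and \textup{(3)} also hold in $\BMO_2^{\oPhi}(\Q)$.
\end{enumerate}
\end{theo}

\begin{proof}
Insert $\ep_n$ and $\|\tau_n^\theta\|_\theta\lesssim1/n$ into Theorem \ref{theo:nets}. In case C1 of item (3) the bound is $n^{-\gamma}+n^{\gamma(\alpha-1)-1}\le2n^{-\gamma}$, because $\gamma\alpha\le1$.
\end{proof}

\begin{rema}
Theorem 3.17 of \cite{Th24} is Theorem \ref{theo:rates} with the particular exponent $\gamma=\frac1\alpha(1-\frac12(1-\theta)(\alpha-1))$ and with the extra hypothesis $\Phi\in\SM_2(\p)$ in (2) and (3). For $\theta<1$ the choice $\gamma=1/\alpha$ is strictly better. It still uses $O(n)$ discretization times in $L_2(\p)$, by Remark \ref{rema:count}.
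\end{rema}

\section{An application to exponential L\'evy models}\label{sec:levy}

Let $S=\mathrm e^X$ be a square integrable martingale, where $X$ is a L\'evy process without Gaussian part whose L\'evy density is comparable to $|x|^{-1-\alpha}$ near zero, with $\alpha\in(1,2)$. Then $\Delta Z=\mathrm e^{\Delta X}-1$, so \Jc{\alpha} holds. Let $g$ be a bounded Borel function, for instance a binary payoff. By \cite[Theorem 4.6]{Th24}, the mean-variance hedging strategy of $g(S_T)$ in the augmented filtration of $X$ satisfies Assumption \ref{assum:jump} for every $\theta\in(0,\frac2\alpha-1)$.

Theorem \ref{theo:rates}(3) therefore gives the rate $n^{-1/\alpha}$, the same as for Lipschitz payoffs. For bounded payoffs, \cite[Corollary 4.7]{Th24} gives the exponents below $\frac1\alpha(1-\frac1\alpha(\alpha-1)^2)$. This section is not used in the proofs.

\section{Proofs of the results in Section \ref{sec:results}}\label{sec:proofs}

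It remains to prove Theorem \ref{theo:nets}. Let Assumption \ref{assum:general} hold, fix $\tau$ and $\ep$, and put
\[
\delta:=\max_i\int_{t_{i-1}}^{t_i}w(t)^2\od t .
\]
Since $x^\theta-y^\theta\le(x-y)x^{\theta-1}$ for $0\le y<x$, we have $\delta\le\|\tau\|_\theta/\theta$. It is thus enough to prove the theorem with $\delta$ in place of $\|\tau\|_\theta$. By the monotonicity of $w$,
\begin{equation}\label{eq:cell}
w(t)^2(t_i-t)\le w(t)\int_t^{t_i}w(u)\od u\le\delta,\qquad t\in[t_{i-1},t_i).
\end{equation}

Let $H_t:=(\vartheta_{t-}-\vartheta_t^\tau)\sigma(S_{t-})$ on $(0,T)$ and $H_0:=H_T:=0$, so that $\ERm(\tau)=\int_0^\cdot H\od Z$. For $t\in(t_{i-1},t_i)$ we have $H_t=(\vartheta_t-\vartheta_{t_{i-1}})\sigma(S_t)$ a.s. By right-continuity, \eqref{eq:growth} holds for all times outside one null set. Since $w\Theta$ is non-decreasing, we get, a.s.,
\begin{equation}\label{eq:pointwise}
|\vartheta_t-\vartheta_u|\sigma(S_t)\lesssim w(t)\Phi_t
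\quad\text{and}\quad
|H_t|\lesssim w(t)\Phi_{t-},\qquad 0\le u\le t<T,
\end{equation}
where the second bound follows from the first by taking left limits.

Given $a\in[0,T)$, let $k$ be the index with $a\in[t_{k-1},t_k)$. Put $a_i:=a\vee t_i$, and let $I_i:=(a_{i-1},t_i]\setminus\{T\}$ for $k\le i\le n$. These cells partition $(a,T)$.

\subsection{The square estimate and its cellwise use}

\begin{lemm}\label{lemm:square}
For $a\in[0,T)$ one has $\E_a\int_a^TH_t^2\od t\lesssim\delta\Phi_a^2$.
\end{lemm}

\begin{proof}
By monotone convergence, \eqref{eq:onestep} extends to $b=T$, with $(a,T)$ in place of $(a,b]$. Since $a_{i-1}=t_{i-1}$ for $i>k$, we obtain from \eqref{eq:onestep}, \eqref{eq:moment} and \eqref{eq:pointwise} that
\begin{align*}
\E_a\int_a^TH_t^2\od t
&\le2\sum_{i=k}^n\E_a\int_{I_i}|\vartheta_t-\vartheta_{a_{i-1}}|^2\sigma(S_t)^2\od t
+2|\vartheta_a-\vartheta_{t_{k-1}}|^2\,\E_a\int_{I_k}\sigma(S_t)^2\od t\\
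&\lesssim\sum_{i=k}^n\E_a\int_{I_i}(t_i-t)\Upsilon(\od t)+(t_k-a)w(a)^2\Phi_a^2 .
\end{align*}
By \eqref{eq:cell} this is at most $\delta\,\E_a\int_{(a,T)}w^{-2}\od\Upsilon+\delta\Phi_a^2$. Now use \eqref{eq:curv}.
\end{proof}

As $\Phi_0$ is a constant, the case $a=0$ shows that $\E\int_0^TH_t^2\od t<\infty$.

\begin{lemm}\label{lemm:cells}
Under Assumption \ref{assum:jump}, let $f$ be a deterministic Borel function with $|f|\le w$ a.e. Then, for $a\in[0,T)$ and uniformly in $f$,
\[
\E_a\Big|\int_a^TH_tf(t)\od t\Big|^2\lesssim\delta^2\Phi_a^2 .
\]
\end{lemm}

\begin{proof}
Put $X_i:=\int_{I_i}H_tf(t)\od t$. The Cauchy--Schwarz inequality gives $X_i^2\le\delta\int_{I_i}H_t^2\od t$. Let $\mu_k:=0$ and $\mu_i:=\E_{t_{i-1}}X_i$ for $i>k$. The variables $X_i-\mu_i$ are orthogonal under $\E_a$, and $\E_a(X_i-\mu_i)^2\le\E_aX_i^2$. Hence
\[
\E_a\Big|\sum_{i\ge k}X_i\Big|^2\le2\delta\,\E_a\int_a^TH_t^2\od t+2\,\E_a\Big|\sum_{i>k}\mu_i\Big|^2 .
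\]
The first term is $\lesssim\delta^2\Phi_a^2$ by Lemma \ref{lemm:square}.

For the second term, note that $\E_a\int_a^Tv_u^2w(u)^{-2}\od u\lesssim\Phi_a^2$ by \eqref{eq:curv}. In particular, $\vartheta_tS_t$ is integrable for $t<T$. Moreover, $S$ is a positive martingale by [S], [Z] and \eqref{eq:moment}. For $i>k$ and $t\in(t_{i-1},t_i)$ we therefore have
\[
\E_{t_{i-1}}H_t=\E_{t_{i-1}}[\vartheta_tS_t]-\vartheta_{t_{i-1}}S_{t_{i-1}}=\E_{t_{i-1}}\int_{t_{i-1}}^tv_u\od u .
\]
Since $f$ is deterministic, Fubini's theorem and \eqref{eq:cell} yield
\[
|\mu_i|\le\E_{t_{i-1}}\int_{I_i}|v_u|\int_u^{t_i}w(t)\od t\,\od u\le\delta\,\E_{t_{i-1}}\int_{I_i}\frac{|v_u|}{w(u)}\od u .
\]
Applying the Cauchy--Schwarz inequality to the sum and then to each $\mu_i$, we conclude that
\[
\E_a\Big|\sum_{i>k}\mu_i\Big|^2\le T\sum_{i>k}\frac{\E_a\mu_i^2}{t_i-t_{i-1}}
\le T\delta^2\,\E_a\int_a^T\frac{v_u^2}{w(u)^2}\od u\lesssim\delta^2\Phi_a^2 .\qedhere
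\]
\end{proof}

\subsection{The truncated characteristics}
Put
\[
D_t:=\int_{|z|>\ep/w(t)}z\,\nu_t(\od z),\qquad q_t:=\int_{|z|\le\ep/w(t)}z^2\nu_t(\od z).
\]

\begin{lemm}\label{lemm:nu}
For $\p\otimes\od t$-a.e.\ $(\omega,t)$, one has $|D_t|\lesssim h(\ep)w(t)$ in cases \textup{C1--C4}, and $q_t\lesssim\ep h(\ep)$ in cases \textup{C1--C3}.
\end{lemm}

\begin{proof}
Each function $h$ satisfies $h(\ep/x)\le(1\vee x)h(\ep)$ for $x>0$. Since $w\ge w(0)>0$, it follows that $h(\ep/w(t))\lesssim h(\ep)w(t)$. So it suffices to show, in the respective cases and for all $r>0$, that
\begin{equation}\label{eq:nu}
\Big|\int_{|z|>r}z\,\nu_t(\od z)\Big|\lesssim h(r),\qquad\int_{|z|\le r}z^2\nu_t(\od z)\lesssim rh(r).
\end{equation}
By right-continuity in $r$, the bounds in \Jc{\alpha} and \Js{} hold for all $r\in(0,1)$ outside one null set. Under \Js, the first estimate follows from $\int_{|z|>1}|z|\nu_t(\od z)\le c_Z$. Under \Jc{\alpha}, we get from [Z] that
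\begin{equation}\label{eq:tail}
\nu_t(|z|>x)\lesssim x^{-\alpha}\wedge x^{-2},\qquad x>0.
\end{equation}
Insert this into
\[
\int_{|z|>r}|z|\nu_t(\od z)\le2\int_{r/2}^\infty\nu_t(|z|>x)\od x,\qquad
\int_{|z|\le r}z^2\nu_t(\od z)\le2\int_0^rx\,\nu_t(|z|>x)\od x ,
\]
and use $x^{-\alpha}\wedge x^{-2}\le x^{-1}$ in the last integral when $\alpha\le1$. This gives all remaining instances of \eqref{eq:nu}, except the second estimate for $\alpha=2$. In that case $rh(r)\ge1$, and [Z] suffices.
\end{proof}

\begin{rema}[Number of corrections]\label{rema:count}
Under \Jc{\alpha}, \eqref{eq:tail} gives
\[
\Lambda:=\int_0^T\nu_t(|z|>\ep/w(t))\od t\lesssim\ep^{-\alpha}\int_0^Tw(t)^\alpha\od t\lesssim\ep^{-\alpha}.
\]
It\^o's isometry gives $\E(\#J_\ep-\Lambda)^2=\E\Lambda$, and hence $\|\#J_\ep\|_{L_2(\p)}\lesssim1+\ep^{-\alpha}$. As \Jc{2} always holds, $J_\ep$ is a.s.\ finite.
\end{rema}

\subsection{Stopping times, higher moments and change of measure}

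\begin{lemm}\label{lemm:JN}
Let $Y\in\CL_0$ and $\Psi\in\CL^+$ satisfy $\E_a|Y_T-Y_a|^2\le\Psi_a^2$ a.s.\ for each $a\in[0,T)$, and let $\rho$ be a stopping time.
\begin{enumerate}[\rm(1)]
\item One has $\E_\rho|Y_T-Y_\rho|^2\le\Psi_\rho^2$.
\item If moreover $|\Delta Y|\le\Psi_-$, then for $p\in(0,\infty)$ and $\Q\in\RH_s(\p)$,
\[
\E^\Q_\rho\sup_{t\in[\rho,T]}|Y_t-Y_\rho|^p\le c(p,s,c_\Q)\,\E^\Q_\rho\sup_{t\in[\rho,T]}\Psi_t^p .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume $\Psi>0$, by adding a constant to $\Psi$ and letting it tend to zero.

(1) We need $\E[\1_A|Y_T-Y_\rho|^2/\Psi_\rho^2]\le\p(A)$ for $A\in\F_\rho$. This is immediate if $\rho$ takes finitely many values. In general, approximate $\rho$ from above by such stopping times and apply Fatou's lemma.

(2) Denote the two suprema, without the power $p$, by $Y^*$ and $\Psi^*$. Choose $\eta\in(0,1]$ with $c_\Q(2\eta)^{1-1/s}\le\frac12 3^{-p}$. For $\lambda>0$ put
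\[
\xi:=T\wedge\inf\{t\ge\rho:|Y_t-Y_\rho|>\lambda\},\qquad
\zeta:=T\wedge\inf\{t\ge\rho:|Y_t-Y_\rho|>3\lambda\}.
\]
Since $\rho\le\xi\le\zeta$, part (1) gives
\[
\E_\xi\frac{|Y_\zeta-Y_\xi|}{\Psi^*}\le\E_\xi\bigg[\frac{|Y_T-Y_\xi|}{\Psi_\xi}+\frac{|Y_T-Y_\zeta|}{\Psi_\zeta}\bigg]\le2 .
\]
So the event $B:=\{|Y_\zeta-Y_\xi|\ge\Psi^*/\eta\}$ satisfies $\E_\xi\1_B\le2\eta$. By Bayes' rule and H\"older's inequality,
\[
\E^\Q_\xi\1_B=\frac{\E_\xi[U\1_B]}{\E_\xi U}\le c_\Q(2\eta)^{1-1/s}\le\tfrac12 3^{-p}.
\]
On $\{Y^*>3\lambda,\ \Psi^*\le\eta\lambda\}$ we have $\xi>\rho$, $|Y_\xi-Y_\rho|\le\lambda+\Psi_{\xi-}\le2\lambda$ and $|Y_\zeta-Y_\rho|\ge3\lambda$. This event is therefore contained in $B\cap\{Y^*>\lambda\}$. Since $\{Y^*>\lambda\}\in\F_\xi$, we obtain for $A\in\F_\rho$ that
\[
\Q(A,\,Y^*>3\lambda)\le\tfrac12 3^{-p}\,\Q(A,\,Y^*>\lambda)+\Q(A,\,\Psi^*>\eta\lambda).
\]
Integrating against $p\lambda^{p-1}\od\lambda$ over $(0,m)$ and rearranging gives
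\[
\tfrac12 3^{-p}\,\E^\Q[\1_A(Y^*\wedge m)^p]\le\eta^{-p}\,\E^\Q[\1_A(\Psi^*)^p].
\]
Let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:nets}}
Item (1) follows from \eqref{eq:ito}, Lemma \ref{lemm:square} and Lemma \ref{lemm:JN}(1). For the other items, let $Y:=\Ec(\tau,\ep)$.

\smallskip
\textit{Step 1: Representation and jumps.}
We have $\int_{|z|>\ep/w(t)}|z|\nu_t(\od z)\le c_Zw(t)/\ep$, which is integrable in $t$. The compensated integral of the large jumps of $Z$ is thus their sum minus $\int_0^\cdot D_t\od t$. The correction removes exactly the contribution of this sum, so that
\[
Y=\int_0^\cdot H_t\big(\od L_t+(b_t^Z-D_t)\od t\big),\qquad
L:=Z^{\mathrm c}+\int_0^\cdot\!\int_{|z|\le\ep/w(t)}z\,(N_Z-\pi_Z)(\od t,\od z).
\]
Here $\od\langle L\rangle_t=(|a_t^Z|^2+q_t)\od t$. We have $\Delta Y_T=0$, and for $t<T$ it follows from \eqref{eq:pointwise} that
\begin{equation}\label{eq:jumps}
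|\Delta Y_t|\le|H_t|\,\ep/w(t)\lesssim\ep\Phi_{t-}.
\end{equation}

\textit{Step 2: Conditional second moments.}
Put $e:=\ep+h(\ep)\sqrt\delta$ in the setting of item (2), and $e:=\ep+h(\ep)\delta$ in the setting of item (3).

In the first setting, $\od\langle L\rangle_t\le c_Z\od t$. Also $\int_0^T(b_t^Z-D_t)^2\od t\lesssim h(\ep)^2$ by Lemma \ref{lemm:nu}, because $\int_0^Tw^2\od t=T^\theta/\theta$. By \eqref{eq:ito} and Lemma \ref{lemm:square},
\[
\E_a|Y_T-Y_a|^2\lesssim h(\ep)^2\delta\,\Phi_a^2\le e^2\Phi_a^2 .
\]

In the second setting, $a^Z=b^Z=0$ and $D$ is deterministic. Lemma \ref{lemm:nu} gives $\od\langle L\rangle_t\lesssim\ep h(\ep)\od t$ and $|D|\lesssim h(\ep)w$. We apply \eqref{eq:ito} and Lemma \ref{lemm:square} to $\int H\od L$, and Lemma \ref{lemm:cells} to $\int HD\,\od t$. This gives
\[
\E_a|Y_T-Y_a|^2\lesssim\big(\ep h(\ep)\delta+h(\ep)^2\delta^2\big)\Phi_a^2\le e^2\Phi_a^2 .
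\]

\textit{Step 3: Conclusion.}
By Steps 1 and 2, Lemma \ref{lemm:JN} applies with $\Psi$ a constant multiple of $e\Phi$. For any stopping time $\rho$, we have $\Phi_\rho\le\oPhi_\rho$, and $|\Delta Y_\rho|\lesssim e\oPhi_\rho$ by \eqref{eq:jumps}. Part (1) of the lemma now gives $\E_\rho|Y_T-Y_{\rho-}|^2\lesssim e^2\oPhi_\rho^2$, which proves items (2) and (3).

Under the hypotheses of item (4), part (2) of the lemma gives
\[
\E^\Q_\rho\sup_{t\in[\rho,T]}|Y_t-Y_{\rho-}|^p
\lesssim e^p\Big(\E^\Q_\rho\sup_{t\in[\rho,T]}\Phi_t^p+\oPhi_\rho^p\Big)\lesssim e^p\,\oPhi_\rho^p .
\]
This contains the bound in $\BMO_p^{\oPhi}(\Q)$. For $\rho=0$ it is the bound in $S_p(\Q)$, since $\oPhi_0=\Phi_0$ is a constant. \qed

\end{document}
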